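\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Joint eigenfunctions for the hyperbolic relativistic Calogero-Moser Hamiltonians at negative coupling.\\ Strings, wheels and unitarity}
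\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halln\"as and Ruijsenaars constructed joint eigenfunctions of the hyperbolic relativistic $N$-particle Calogero-Moser system for couplings with $0<\re b<a_++a_-$. For real $b$ in this strip the eigenfunction transform is known to be unitary, whereas outside it isometry generically fails already for $N=2$. We continue the eigenfunctions, with bounds, to the half plane $\re b<a_++a_-$, and obtain unitary transforms at negative coupling for every $N$. To this end both the positions and the spectral variables are allowed to form strings. For $-\min(a_+,a_-)/N<b<0$, and in one further window, strings of all lengths occur. At the resonant couplings $b=-\min(a_+,a_-)/k$, which do not depend on $N$, the eigenfunctions satisfy a wheel condition and only strings of length less than $k$ occur. For $k=2$ the transform is therefore unitary on the ordinary $L^2$-space.
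\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the diagonalization of the hyperbolic relativistic Calogero-Moser system \cite{Rui87} outside its usual coupling range. The system depends on two periods $a_\pm>0$ and a coupling $b$. We use the notation
\be
\alpha=2\pi/a_+a_-,\quad a=(a_++a_-)/2,\quad a_s=\min(a_+,a_-),\quad a_l=\max(a_+,a_-),
\ee
\be
s_\de(z)=\sinh(\pi z/a_\de),\quad e_\de(z)=\exp(\pi z/a_\de),\quad x_{jl}=x_j-x_l .
\ee
For $N\ge2$ particles the dynamics is given by the $2N$ commuting analytic difference operators (A$\Delta$Os)
\be\label{A}
A_{r,\de}(x)=\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=r}}\ \prod_{\substack{j\in I\\ l\notin I}}\frac{s_\de(x_{jl}-ib)}{s_\de(x_{jl})}\prod_{j\in I}\exp(-ia_{-\de}\partial_{x_j}),\quad r=1,\dots,N,\ \ \de=\pm .
\ee
For every real $b$ they are formally self-adjoint with respect to the weight $W=\Delta/\Theta$, where
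\be
\Delta(x)=\prod_{j<l}4s_+(x_{jl})s_-(x_{jl}),\qquad \Theta(x)=\prod_{j\ne l}G(x_{jl}+ia-ib),
\ee
and $G$ is the hyperbolic gamma function (Appendix~A). The Hamiltonians $H_{r,\de}=W^{1/2}A_{r,\de}W^{-1/2}$ are invariant under $b\to2a-b$, so the ranges $b<0$ and $b>2a$ describe the same systems.

For $0<\re b<2a$, Halln\"as and Ruijsenaars \cite{HR14} obtained joint eigenfunctions $J_N(b;x,y)$ by a recursion in $N$, together with holomorphy domains and bounds. They went on to study the cases $N=2,3$ in detail \cite{HR18} and to prove factorized asymptotics \cite{HR21}. Belousov, Derkachov, Kharchev and Khoroshkin proved the conjectured duality \cite{BDKK2}, the reflection symmetry in $b$ \cite{BDKK4}, and unitarity of the eigenfunction transform for $0<b<2a$ \cite{BDKK3}. Belousov and Khoroshkin \cite{BK} extended the inversion formula to complex parameters and established unitarity in three more regimes. All of these results for general $N$ require $0<\re b<\re 2a$. There is a good reason for this, stressed in \cite{HR14}: for $N=2$ and reflectionless couplings, Ruijsenaars \cite{Rui00} showed that isometry is violated for generic $b>2a$.

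We show that unitarity can be restored beyond this barrier. Put $\beta=-b$. By an \emph{$n$-string} with center $u$ we mean the $n$ numbers
\be\label{string}
u+i\beta(n+1-2m)/2,\qquad m=1,\dots,n .
\ee
We call $\beta>0$ \emph{admissible}, and attach an integer $k$ to it, in the following two disjoint cases:
\begin{itemize}
\item[(I)] $(N-1)\beta<a_s$ and $N\beta\notin[a_s,a_l]$. Here we set $k=N+1$.
\item[(II)] $k\beta\in\{a_+,a_-\}$ and $(k-1)\beta<a_s$ for some $k\in\{2,\dots,N\}$.
\end{itemize}
Case (I) contains the interval $0<\beta<a_s/N$, and case (II) contains the values $a_s/2,a_s/3,\dots,a_s/N$. Let $X$ be the set of unordered $N$-tuples that are unions of strings with real centers and lengths less than $k$. Our main result, Theorem~\ref{main}, states that for admissible $\beta$ the analytically continued eigenfunction is the symmetric kernel of a unitary operator on $L^2(X,\mu)$, with $\mu$ an explicit positive measure. This operator diagonalizes all $2N$ A$\Delta$Os.

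A string in the spectral variable describes a bound cluster. An $n$-string contributes
\be
e_\de(2u)\,\frac{\sin(\pi n\beta/a_\de)}{\sin(\pi\beta/a_\de)}
\ee
to the eigenvalue of $A_{1,\de}$. For $k\beta=a_\de$ the cluster masses are thus proportional to $\sin(\pi n/k)$, $n=1,\dots,k-1$, however large $N$ is. These are the $A_{k-1}$ affine Toda masses, whose classical relation to the system is discussed in \cite{BH96}. For $k=2$ there are no clusters, and we get self-adjoint Hamiltonians on the usual Hilbert space at $b=-a_s/2$ and $b=2a+a_s/2$.

Several ingredients have precedents in other settings. String expansions of nested contour integrals are familiar from the attractive delta Bose gas \cite{HO97,BCPS15,BBC16}. Opdam \cite{Opd99} treated the nonrelativistic system at small negative coupling, where residues arise on the spectral side only. Self-dual transforms with discrete terms on both sides are known in rank one, see for example \cite{KS01}. Cherednik and Hicks \cite{CH22} continue the inner products of double affine Hecke algebras with $|q|<1$ to negative multiplicities. Wheel conditions for Macdonald polynomials are due to Feigin, Jimbo, Miwa and Mukhin \cite{FJMM03}. The pattern of an interval followed by isolated values $1/k$ occurs for unitary modules of rational Cherednik algebras \cite{ES09,FS12}, and it suggested case (II) to us. We know of no earlier $N$-particle result of this kind for the operators \eqref{A}. Negative coupling should not be confused with the `attractive regime' of \cite{Rui00}, which concerns opposite charges.

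The paper is organized as follows. In Section~2 we list the results we take from the literature, and carry the recursion scheme over to $\re b<2a$. Section~3 introduces the string measure and states the main theorem. In Section~4 we reduce the theorem to a bilinear Parseval identity and settle case (I) by analytic continuation in $b$. This argument breaks down in case (II), where the continued inner product is singular. Section~5 handles this case for large $a_+/a_-$ by transposing the recursion, and then continues in the ratio of the periods. Section~6 lists some open questions. The appendices contain estimates, a continuation lemma and the string expansion.

\section{The recursion scheme for $\re b<2a$}

For a complex vector $x$ of any length we set
\be
\sigma(x)=\sum_jx_j,\qquad \|x\|=\sum_j|\re x_j|,\qquad \rho(x)=\frac12\sum_{j<l}|\re x_{jl}| .
\ee
We write $T_R$ for the tube $\max_j|\im x_j|<R$, and ${\bf 1}=(1,\dots,1)$. The kernel function we need is
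\be
K(x,z)=\prod_{j,l}K(x_j-z_l),\qquad K(u)=G(u-ia+ib/2)\,G(-u-ia+ib/2).
\ee
Let $\kappa=G(ia-ib)/\sqrt{a_+a_-}$ and $y'=(y_1,\dots,y_{N-1})$. For $0<\re b<2a$ and real $x,y$ we define $\Phi_1(x,y)=e^{i\alpha xy}/\sqrt{a_+a_-}$ and
\be\label{rec}
\Phi_N(x,y)=\frac{\kappa^{N-1}\,\Theta(x)}{(N-1)!\sqrt{a_+a_-}}\int_{\R^{N-1}}dz\,\Delta(z)K(x,z)\,e^{i\alpha y_N(\sigma(x)-\sigma(z))}\,\Phi_{N-1}(z,y').
\ee
This is the scheme of \cite{HR14} at the reflected coupling, in the form used in \cite{BDKK4}. Specifically,
\be
\Phi_N(x,y)=(a_+a_-)^{-N/2}\kappa^{N(N-1)/2}\,\Theta(x)\,J_N(2a-b;x,y).
\ee
We often omit the index $N$. From \eqref{rec} one reads off that $\Phi$ is symmetric in $x_1,\dots,x_N$ and in $a_+,a_-$, and that
\be\label{elem}
\Phi(-x,-y)=\Phi(x,y),\qquad \Phi(x+\eta{\bf 1},y)=e^{i\alpha\eta\sigma(y)}\Phi(x,y).
\ee
For real $b$ we also have
\be\label{conj}
\overline{\Phi(x,y)}=\Phi(\bar x,-\bar y).
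\ee

We rely on three known facts, valid for $a_\pm>0$ and $0<b<2a$.
\begin{itemize}
\item[(F1)] We have $\Phi(x,y)=\Phi(y,x)$, and $\Phi(x,y)$ is a constant multiple of $\Theta(y)J_N(b;x,y)$. This combines \cite[Theorem 5]{BDKK2} and \cite[Theorem 5]{BDKK4}.
\item[(F2)] Let $S_r$ be the elementary symmetric functions. For $b<a_s$, (F1) and \cite[Section 6]{HR14} give
\be\label{eig}
A_{r,\de}(x)\Phi(x,y)=S_r\big(e_\de(2y_1),\dots,e_\de(2y_N)\big)\Phi(x,y).
\ee
\item[(F3)] The kernel $\Phi(x,-y)$ defines a unitary operator on the symmetric subspace of $L^2(\R^N,W\,dx/N!)$. See \cite{BDKK3} or \cite[Theorem 3]{BK}.
\end{itemize}

Section~5 requires complex periods. We therefore fix $\alpha>0$ once and for all, regard $a_+=2\pi/\alpha a_-$ as a function of $a_-$, and let $p=(a_-,b)$ vary over the connected set
\be
\cP=\{p\in\C^2\mid \re a_->0,\ d>0\},\qquad d\equiv\re(a-b/2).
\ee
On $\cP$ we put $a_s=\min(\re a_+,\re a_-)$. An identity between holomorphic functions that holds on an open set of real arguments persists on any connected domain containing that set. We use this without further comment.

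Our goal in this section is holomorphy of $\Phi$, together with the bound
\be\label{bound}
|\Phi(x,y)|\le C\exp\big(C\|y\|-\alpha\re b\,\rho(x)+\alpha\tau\|x\|\big),\qquad \tau>\max_j|\im y_j| .
\ee
Here and below, constants are locally uniform in $p$ and in the imaginary parts of the variables. We begin with a weaker statement.

\begin{lemma}\label{mero}
The function $\Phi$ continues meromorphically to $p\in\cP$, $x\in\C^N$, $y\in T_d$. Locally in $(p,\im x,\im y)$ there is a finite product $Q(p,x)$ of factors $x_{jl}+ic(p)$ such that $Q\Phi$ is holomorphic and obeys the bound \eqref{bound}. Here $j=l$ is allowed, and each $c$ is a nonzero linear combination of $b,a_+,a_-$.
\end{lemma}

\begin{proof}
Iterating \eqref{rec}, we get an integral over $z^{(n)}\in\R^n$, $n=1,\dots,N-1$. Put $z^{(N)}=x$. The integrand has poles only where a difference of two variables equals $-ic$, with
\[
c\in\{b/2,\ 2a-b\}+\N a_++\N a_-,\qquad \N=\{0,1,2,\dots\}.
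\]
The real parts of these $c$ are positive for $\re b>0$, and are bounded below on compact subsets of $\cP$. Only finitely many of the poles meet a given tube.

We multiply by the corresponding linear factors. Let $t=\max_j|\im y_j|$ and $D=\sum_nD(z^{(n)},z^{(n-1)})$, cf.~\eqref{D}. By \eqref{kb} and \eqref{in2}, the resulting function is bounded by a polynomial times
\[
\exp\big(C\|y\|-\alpha\re b\,\rho(x)+\alpha t\|x\|-\alpha(d-t)D\big).
\]
Now \eqref{in1} gives $\|z^{(n)}\|\le\|x\|+D/2$. For $t<d$, the integral over all $z^{(n)}$ of a polynomial times $e^{-\alpha(d-t)D}$ therefore grows at most polynomially in $\|x\|$. The assertion follows from Lemma~\ref{cont}, with $(p,y)$ as the parameter.
\end{proof}

To get rid of $Q$ we look at a single step more closely. Let $h(z)$ be holomorphic in $p$ and in $z\in T_R\subset\C^M$. Assuming exponential decay of the integrand, consider
\be\label{I}
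I(x)=\int_{\R^M}dz\,\Delta(z)K(x,z)h(z),\qquad x\in\R^L,\ \ \re b>0 .
\ee
In each integration variable there are upward and downward pole sequences, located at
\be
z_{lmn}=x_l+i(b/2+ma_-+na_+)\quad\text{and}\quad x_l-i(b/2+ma_-+na_+),\qquad m,n\in\N .
\ee
No pole couples two integration variables. We can thus continue $I$ by replacing each $\R$ by one contour $\cC$ in the strip $|\im z|<R$ that separates the two kinds of poles. This is possible, and yields a holomorphic function, as long as $|\im x_j|-\re b/2<R$ and we avoid the hypersurfaces
\be\label{pinch}
x_{jl}=i(b+ma_-+na_+),\qquad j,l=1,\dots,L,\quad m,n\in\N .
\ee

Next, choose a pole-free line $\R+iR'$ in the strip that lies above all downward poles. If the upward poles below this line are simple, then for $\psi$ holomorphic in the strip we have
\be\label{res}
\int_{\cC}dz\,\psi(z)\prod_jK(x_j-z)=\int_{\R+iR'}dz\,\psi(z)\prod_jK(x_j-z)+\sum_{\im z_{lmn}<R'}c_{lmn}\,\psi(z_{lmn}),
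\ee
where
\be\label{c}
c_{lmn}=\gamma_{mn}\,G(ib+ima_-+ina_+-ia)\prod_{j\ne l}K(x_j-z_{lmn}),
\ee
and $\gamma_{mn}$ depends only on the periods. Using \eqref{res} in all $M$ variables, we obtain a finite sum, which we call the \emph{residue expansion} of $I$.

\begin{theorem}\label{hol}
The function $\Phi_N$ is holomorphic on $\Omega=\{p\in\cP,\ x,y\in T_d\}$, where it satisfies \eqref{bound} and $\Phi_N(x,y)=\Phi_N(y,x)$. By \eqref{elem} it extends holomorphically to
\be
\max_{j,l}|\im x_{jl}|<\re(2a-b),\qquad \max_{j,l}|\im y_{jl}|<\re(2a-b).
\ee
For $a_\pm>0$, the eigenvalue equations \eqref{eig} hold whenever all shifted arguments lie in this domain.
\end{theorem}

\begin{proof}
The symmetry (F1) persists on $\Omega$ as an identity of meromorphic functions. By Lemma~\ref{mero} the polar hypersurfaces do not depend on $y$. By symmetry they do not depend on $x$ either, so they are given by equations $c(p)=0$.

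We exclude these by induction on $N$. Take $y$ near $0$ and $x$ near a generic real point. The bound \eqref{bound} for $\Phi_{N-1}$, combined with \eqref{kb}, shows that the integrand in \eqref{rec} decays exponentially. Hence the above discussion applies with $R=d$. It shows that $\Phi_N$ is holomorphic unless \eqref{pinch} holds with $j=l$, that is, unless $b+ma_-+na_+=0$.

At a generic point of such a hypersurface the residue expansion is available. Each $c_{lmn}$ has at most a simple pole there, and each term contains at most $N-1$ of these coefficients. Since $\kappa$ vanishes on the hypersurface, the factor $\kappa^{N-1}$ removes the pole. Thus $\Phi_N$ is holomorphic on $\Omega$.

We can now divide out the factors of $Q$ one at a time, using the maximum principle on small circles in $x_j$ (for $j\ne l$) or in $b$ (for $j=l$). This costs a constant and an arbitrarily small increase of $\tau$, so \eqref{bound} follows. The last assertion is obtained from (F2) by continuation.
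\end{proof}

\section{Strings and the eigenfunction transform}

When $b$ passes through $0$, the poles of $W$ at $x_{jl}=\pm ib$ cross the real axis. We isolate them by writing
\be
W(x)=V(x)\prod_{j<l}\frac{x_{jl}^2}{x_{jl}^2+b^2},\qquad V(x)=\prod_{j<l}v(x_{jl}),
\ee
\be
v(z)=\frac{4s_+(z)s_-(z)\,(z^2+b^2)}{z^2\,G(z+ia-ib)G(-z+ia-ib)} .
\ee
The function $v$ is even. Its poles lie among the points
\be\label{vp}
\pm z=i(b+ma_-+na_+),\qquad (m,n)\in\N^2\setminus\{(0,0)\},
\ee
and for $\re b<a_s$ it has no zeros with $|\im z|<a_s$. Away from the poles, \eqref{GG} yields
\be\label{Vb}
|V(x)|\le C\exp(2\alpha\re b\,\rho(x)).
\ee

In the following definitions $h$ is symmetric and holomorphic on $T_{a_s/2}$, and $hV$ is assumed to decay exponentially. Let
\be
U_0=\{p\in\cP\mid N|\re b|<a_s\}.
\ee
For $p\in U_0$ we pick $c\in(|\re b|,a_s/N)$ and set
\be\label{nest}
\av{h}_0=\frac1{N!}\int_\Gamma dx\,h(x)V(x)\prod_{j<l}\frac{x_{jl}}{x_{jl}+ib},\qquad \Gamma=\R^N+\frac{ic}2(N-1,N-3,\dots,1-N).
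\ee
Since $(N-1)c<a_s-|\re b|$, the poles \eqref{vp} do not interfere. Hence \eqref{nest} is independent of $c$ and holomorphic in $p$. For real $p$ with $b>0$ we can move $\Gamma$ to $\R^N$. The average of $\prod_{j<l}(x_{jl}-ib)/x_{jl}$ over all permutations equals $1$, so that
\be\label{pos}
\av{h}_0=\frac1{N!}\int_{\R^N}dx\,h(x)W(x),\qquad b>0 .
\ee

Next, let $\la=(\la_1,\dots,\la_\ell)$ be a sequence of positive integers with sum $N$. For $u\in\C^\ell$ we denote by $u\circ\la\in\C^N$ the union of the strings \eqref{string} with centers $u_j$ and lengths $\la_j$, where $\beta=-b$ may be complex. We define
\be\label{Wla}
W_\la(u)=\frac{(2\pi\beta)^{N-\ell}}{\ell!\,\la_1\cdots\la_\ell}\,V(u\circ\la)\prod_{j<l}\frac{u_{jl}^2+\beta^2(\la_j-\la_l)^2/4}{u_{jl}^2+\beta^2(\la_j+\la_l)^2/4},
\ee
\be\label{avk}
\av{h}_k=\sum_{\la:\ \max\la_j<k}\ \int_{\R^\ell}du\,W_\la(u)\,h(u\circ\la),\qquad k=2,\dots,N+1 .
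\ee
Lemma~\ref{expand}, applied to $hV$, gives
\be\label{neg}
\av{h}_0=\av{h}_{N+1},\qquad p\text{ real},\quad -a_s/N<b<0 .
\ee

The points occurring in \eqref{avk} satisfy $|\im x_{jl}|\le(k-2)\re\beta$. By \eqref{vp}, the functional $\av{\cdot}_k$ is therefore holomorphic on
\be
U_k=\{p\in\cP\mid 0<(k-1)\re\beta<a_s\},\qquad k=2,\dots,N .
\ee
The only further term in $\av{\cdot}_{N+1}$ has the constant weight
\be\label{top}
W_{(N)}=\frac{(2\pi\beta)^{N-1}}{N}\prod_{j=1}^{N-1}v(ij\beta)^{N-j}.
\ee
In $U_N$ this is singular only for $N\beta=a_\pm$. Hence $\av{\cdot}_{N+1}$ is holomorphic on
\be
U_{N+1}\equiv U_N\setminus\{N\beta=a_\pm\}.
\ee
All of the sets $U_0,U_2,\dots,U_{N+1}$ are connected. On each of them, the pertinent functional involves only points of a closed subtube of $T_{a_s/2}$.

\begin{proposition}\label{positive}
Let $a_\pm>0$ and let $\beta$ be admissible. Then all weights in \eqref{avk} are positive almost everywhere. If instead $(N-1)\beta<a_s<N\beta<a_l$, then $W_{(N)}<0$.
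\end{proposition}

\begin{proof}
In the strip $|\im z|<a_s-\beta$ the function $v$ is holomorphic and zero-free, and it is positive on $\R$. It thus has an even logarithm that is real on $\R$. For real $u$, complex conjugation permutes the coordinates of $x=u\circ\la$. If all $x_{jl}$ lie in the strip, it follows that $\sum_{j<l}\log v(x_{jl})$ is real, so $V(x)>0$.

This covers every weight except $W_{(N)}$ with $N\beta>a_s$. In \eqref{top}, only the factor $v(i(N-1)\beta)$ then has its argument outside the strip. For $0\le t<a_s$ the function $v(it)$ is real and zero-free. It has simple poles at $t=a_\pm-\beta$, as far as these lie in the interval, and they merge to a double pole when $a_+=a_-$. So the sign of $W_{(N)}$ is $-1$ raised to the number of periods smaller than $N\beta$.
\end{proof}

For admissible $\beta$ we can therefore write $\av{h}_k=\int_Xh\,d\mu$. Here $\mu$ is a positive measure on the set $X\subset\C^N/S_N$ of Section~1. It is invariant under $x\to-x$, and on the real points it equals $W\,dx/N!$. By Theorem~\ref{hol}, the function $\Phi$ is continuous on $X\times X$. We can now state the main result.

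\begin{theorem}\label{main}
Let $N\ge2$ and $a_\pm>0$, and let $\beta=-b$ be admissible. Then the operator defined on compactly supported functions in $L^2(X,\mu)$ by
\be\label{F}
(\cF f)(x)=\int_X\Phi_N(x,-y)f(y)\,d\mu(y)
\ee
extends to a unitary operator on $L^2(X,\mu)$. Its inverse has the kernel $\Phi_N(x,y)$.
\end{theorem}

The proof occupies Sections~4 and~5. We first record two consequences.

\begin{corollary}
Let $\beta$ be admissible.

(i) The A$\Delta$Os \eqref{A} are essentially self-adjoint in $L^2(X,\mu)$ on the space of wave packets $\int_X\Phi_N(\cdot,y)g(y)\,d\mu(y)$ with $g\in L^2(X,\mu)$ of compact support. The operator $\cF$ turns their closures into multiplication by $S_r(e_\de(2y_1),\dots,e_\de(2y_N))$.

(ii) The transform obtained by restricting $x$ and $y$ in \eqref{F} to real values is unitary if $k=2$, and is not isometric if $k>2$.
\end{corollary}

\begin{proof}
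For $x\in X$, the coordinates of the shifted arguments have imaginary parts that differ by less than $a_s+a_l<2a-b$. By Theorem~\ref{hol} we may thus use \eqref{eig} under the integral sign. The eigenvalues are real and continuous on $X$, which proves (i).

For $k=2$ all points of $X$ are real. Let $k>2$, and suppose that the restricted transform is isometric. Then $\cF$ maps functions supported on the real points to functions of the same kind. Hence $\Phi(x,-y)=0$ for non-real $x\in X$ and real $y$, and by analyticity for all $y\in X$. This contradicts the surjectivity of $\cF$.
\end{proof}

\section{The Parseval identity and case (I)}

Let $\cG$ be the space of symmetric entire functions that are $O(e^{-C\|x\|})$ on every tube $T_R$, for every $C$. We also need a polynomial that vanishes on long strings. For an index $j$ and a set $S$ of $k-1$ other indices, put $L_{j,S}(x)=\sum_{l\in S}x_{jl}$, and let
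\be
P(x)=\prod_{j,S}\ \prod_{|n|<k}\Big(L_{j,S}(x)^2+\big(\beta k(k-1)/2+na_+\big)^2\Big),\qquad k=2,\dots,N .
\ee
For $k=0$ and $k=N+1$ we set $P=1$.

The symmetric polynomial $P$ has two useful features. First, it vanishes whenever $k$ coordinates form a string, as is seen by taking $x_j$ to be an end point. It still vanishes after any subset of the coordinates is shifted by $-ia_+$. Second, $P(u\circ\la)$ is not identically zero when $\max\la_j<k$. Indeed, $\{j\}\cup S$ then meets at least two strings, so $L_{j,S}(u\circ\la)$ is not constant.

For $k\in\{0,2,\dots,N+1\}$ and $p\in U_k$ we write
\be
\hat f(x)=\av{\Phi(x,-\,\cdot\,)f}_k .
\ee
The idea of extracting the decay of $\hat f$ from the eigenvalue equations is taken from \cite{BK}.

\begin{proposition}\label{decay}
Let $f=Pg$ with $g\in\cG$. Then $\hat f$ is holomorphic in $p\in U_k$ and $x\in T_d$. Locally in $p$ there is a number $\tau<a_s/2$ such that
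\be\label{fb}
|\hat f(x)|\le C\exp\big(-\alpha\re b\,\rho(x)-\alpha(\re a_+/2-\tau)\|x\|\big).
\ee
\end{proposition}

\begin{proof}
Put $f_r(y)=(A_{r,-}f)(y+ia_+{\bf 1}/2)$ for $r=0,\dots,N$, where $A_{0,-}=1$. Since $f$ is symmetric, the poles at $y_j=y_l$ cancel. Thus $f_r$ is holomorphic on $T_{a_s/2}$, and it decays faster than any exponential on closed subtubes. By \eqref{bound}, the functions $\hat f$ and $\hat f_r$ are holomorphic, and
\be\label{frb}
|\hat f_r(x)|\le C\exp\big(-\alpha\re b\,\rho(x)+\alpha\tau\|x\|\big)
\ee
for some $\tau<a_s/2$. We claim that
\be\label{inter}
\hat f_r(x)=e_-(-\sigma(x))\,S_r\big(e_-(2x_1),\dots,e_-(2x_N)\big)\,\hat f(x).
\ee

First let $k=0$, and let $p$ be real with $b>0$, so that \eqref{pos} applies. Write $W(y)=\prod_{j<l}w(y_{jl})$. The function $w(z)s_-(z-ib)/s_-(z)$ is holomorphic for $0\le\im z\le a_+$, because $s_-(z-ib)$ cancels the poles at $i(b+ma_-)$. By \eqref{Gade}, its value at $z+ia_+$ equals $w(z)s_-(z+ib)/s_-(z)$. In the term of $A_{r,-}$ labeled by $I$ we may therefore shift the contours of the $y_j$, $j\in I$, up by $a_+$. This transfers the A$\Delta$O to the second argument of $\Phi$. Then \eqref{inter} follows from (F1), \eqref{eig} and \eqref{elem}, and it persists on all of $U_0$.

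Now let $k\ge2$, and let $p$ be real with $-a_s/N<b<0$. The functions $f$ and $f_r$ vanish whenever $k$ coordinates form a string. By \eqref{neg}, the functionals $\av{\cdot}_k$ and $\av{\cdot}_0$ yield the same $\hat f$ and $\hat f_r$. Hence \eqref{inter} holds for these $p$, and thus on $U_k$.

Finally, Landau's inequality $\sum_r|S_r(t_1,\dots,t_N)|\ge\prod_j\max(1,|t_j|)$ shows that the moduli of the multipliers in \eqref{inter} add up to at least $C^{-1}\exp(\alpha\re a_+\|x\|/2)$. Together with \eqref{frb} this gives \eqref{fb}.
\end{proof}

Let $f^{(1)}=Pg^{(1)}$ and $f^{(2)}=Pg^{(2)}$, with $g^{(1)},g^{(2)}\in\cG$ independent of $p$. We are interested in the Parseval identity
\be\label{Par}
\av{\hat f^{(1)}(x)\,\hat f^{(2)}(-x)}_k=\av{f^{(1)}f^{(2)}}_k .
\ee
By \eqref{Vb} and \eqref{fb}, both sides are holomorphic on $U_k$.

\begin{proposition}\label{reduce}
Let $p$ be real and $\beta$ admissible. If \eqref{Par} holds at $p$ for all $g^{(1)},g^{(2)}\in\cG$, then Theorem~\ref{main} holds at $p$.
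\end{proposition}

\begin{proof}
The space $P\cG$ is invariant under $f(x)\mapsto\overline{f(\bar x)}$, and on $X$ this map is complex conjugation. In view of \eqref{elem} and \eqref{conj}, identity \eqref{Par} implies that $f\mapsto\hat f$ is an isometry from $P\cG\subset L^2(X,\mu)$ into $L^2(X,\mu)$.

Consider the unital algebra generated by the functions $\sum_je^{itx_j}$, $t\in\R$. On $X$ it consists of bounded continuous functions, is closed under conjugation and separates points. By the Stone-Weierstrass theorem, it is dense in $L^2(X,\nu)$ for every finite measure $\nu$. We multiply it by $P(x)\exp(-\sum_jx_j^2)$, which is nonzero almost everywhere. It follows that $P\cG$ is dense in $L^2(X,\exp(\sum_j(\re x_j)^2)\mu)$, and hence also in $L^2(X,\mu)$.

By \eqref{bound}, convergence in the first of these spaces implies pointwise convergence of the integrals \eqref{F}. So the isometry extends to $L^2(X,\mu)$ and is given by \eqref{F} on compactly supported functions. By Fubini's theorem and the symmetry of $\Phi$, its adjoint is $(\cF^*f)(x)=(\cF f)(-x)$. This is an isometry too, so $\cF$ is unitary.
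\end{proof}

\begin{proposition}\label{caseI}
For $k=N+1$, identity \eqref{Par} holds throughout $U_{N+1}$. In particular, Theorem~\ref{main} holds in case (I).
\end{proposition}

\begin{proof}
For $k=0$ and real $p$ with $b>0$, identity \eqref{Par} follows from (F3) and \eqref{pos}. Hence it holds on $U_0$. By \eqref{neg} it then holds for $k=N+1$ and real $p$ with $-a_s/N<b<0$, and thus on $U_{N+1}$.
\end{proof}

In the gap $a_s<N\beta<a_l$ of case (I), the Parseval identity is therefore still valid. By Prop.~\ref{positive}, however, the form it preserves is indefinite.

\section{The resonant cases $b=-a_\pm/k$}

We now fix $k\in\{2,\dots,N\}$. Since $\Phi$ and $\mu$ are symmetric in the periods, it suffices to consider the coupling
\be
b_0=-a_-/k .
\ee
We cannot simply continue Prop.~\ref{caseI} to $b_0$, as the contributions of the long strings become singular. We shall see that the recursion provides a regular substitute when $a_+/a_-$ is large. The starting point is a sharper statement about the integral \eqref{I}.

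\begin{proposition}\label{step}
Let $R>a_->0$ and $a_+>2R+a_-$. Then $\Theta(x)I(x)$ is holomorphic for $0<|b|<a_-$ and $x\in T_{R-a_-}$.
\end{proposition}

\begin{proof}
In this region $\Theta$ has no poles, and the only hypersurfaces \eqref{pinch} that occur are
\be\label{pinch2}
x_{jl}=i(b+m'a_-),\qquad j\ne l,\quad m'\in\N .
\ee
The function $\Theta$ vanishes on each of them. By Riemann's extension theorem it suffices to show that $I$ has at most a simple pole at their generic points.

We use the residue expansion with $R-a_-/2<R'<R$. Only poles $z_{lmn}$ with $n=0$ contribute. The factor $\Delta(z)$ vanishes when two variables differ by a multiple of $ia_-$. Hence a nonzero term contains, for each $l$, at most one coefficient $c_{lm0}$. By \eqref{c}, this coefficient has simple poles on the hyperplanes \eqref{pinch2} with the same index $l$ and with $m'\ge m$. Its only other poles lie on the hyperplanes $x_{jl}\in ia_-\Z$. So every term has at most a simple pole along \eqref{pinch2}.
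\end{proof}

The same expansion yields the wheel condition.

\begin{proposition}\label{wheel}
For $b=b_0$ we have $\Phi_N(x,y)=0$ whenever $k$ of the $x_j$ form a string.
\end{proposition}

\begin{proof}
We use induction on $N$, the statement being empty for $N<k$. By analyticity we may assume that $a_+>5a_->0$, that $y$ is real, and that
\[
x_l=u+i\beta\big(l-(k+1)/2\big),\qquad l=1,\dots,k,
\]
with $u,x_{k+1},\dots,x_N$ real and distinct. We expand \eqref{rec} as in the previous proof, with $R=2a_-$. After multiplication by $\Theta$, each term is holomorphic in $(b,x)$ near the given point.

Exactly $k$ of the hyperplanes \eqref{pinch2} pass through this point, namely
\[
x_{l-1}-x_l=ib\quad(l=2,\dots,k),\qquad x_k-x_1=i(b+a_-).
\]
Since $\Theta$ vanishes on all of them, a term can only contribute if it has a pole on each one. It must then contain $c_{l00}$ for $l=2,\dots,k$, and one of $c_{100}$ and $c_{110}$. The arguments of $\Phi_{N-1}$ in such a term include $x_l-i\beta/2$ for $l=2,\dots,k$, and one of the points
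\[
x_1-i\beta/2,\qquad x_1-i\beta/2+ia_-=x_k+i\beta/2 .
\]
In both cases they contain a $k$-string. The term thus vanishes by the induction hypothesis.
\end{proof}

Until further notice we fix positive periods and a number $R$ such that
\be\label{large}
R=2^{N+3}Na_-,\qquad a_+>6R .
\ee
Let $\cB_M(t)$ be the Banach space of symmetric holomorphic functions on $T_t\subset\C^M$ with finite norm $\sup|h(z)|e^{\alpha t\|z\|}$. For fixed $y\in\R^N$ we consider the functional
\be\label{L}
\cL_b(h)=\av{\Phi_N(\cdot,y)h}_0,\qquad h\in\cB_N(R),\quad |b|<a_-/N .
\ee

\begin{proposition}\label{regular}
The functionals $\cL_b$ continue to a holomorphic family of bounded functionals on $\cB_N(R)$ for $0<|b|<a_-$.
\end{proposition}

\begin{proof}
For $b>0$ we insert \eqref{rec} in \eqref{pos} and interchange the integrations. Since $W\Theta=\Delta$, we find that $\cL_b$ equals $\kappa^{N(N-1)/2}\Lambda_1\cdots\Lambda_N$ times a constant independent of $b$, where
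\[
(\Lambda_Mh)(x)=\Theta(x)\int_{\R^M}dz\,\Delta(z)K(x,z)\,e^{i\alpha y_M(\sigma(z)-\sigma(x))}h(z),\qquad x\in\R^{M-1}.
\]
Put $\epsilon=(2N+5)a_-$, so that $N\epsilon<R$. It suffices to show that for $\epsilon<t\le R$ the map $\Lambda_M$ continues to a holomorphic family of bounded operators $\cB_M(t)\to\cB_{M-1}(t-\epsilon)$.

Let $h\in\cB_M(t)$ have norm $1$. After its poles are cleared, the integrand (including $\Theta$) is bounded by a polynomial times $e^{\alpha E}$. By \eqref{kb} and \eqref{in1} we may take
\[
E=\frac{Na_-}2\big(\|z\|+\|x\|\big)-\frac{a_+}2D(z,x)-t\|z\|\ \le\ -(t-2Na_-)\|x\|-Na_-\|z\| .
\]
We apply Lemma~\ref{cont} with $\theta=a_-$. It yields a product $Q'(b,x)$ of linear factors such that $Q'\Lambda_Mh$ is holomorphic on $T_{t-4a_-}$ and bounded there by a fixed polynomial times $\exp(-\alpha(t-2Na_-)\|x\|)$.

By Prop.~\ref{step}, the function $\Lambda_Mh$ is itself holomorphic in $(b,x)$. We can thus divide out $Q'$ as in the proof of Theorem~\ref{hol}. The operators $\Lambda_M$ are then locally bounded in $b$, and holomorphic when tested against point evaluations. Hence they form a holomorphic family.
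\end{proof}

Next we identify $\cL_b$ on functions that vanish on long strings. We work in the connected set
\be
B=\{b\in\C\mid |b|<a_-,\ -a_-/(k-1)<\re b<0\},
\ee
which contains $b_0$.

\begin{proposition}\label{drop}
Let $b=b_0$, and let $h\in\cB_N(2R)$ vanish whenever $k$ of its variables form a string. Then $\cL_{b_0}(h)=\av{\Phi(\cdot,y)h}_k$.
\end{proposition}

\begin{proof}
For the moment let $h\in\cB_N(R)$ be arbitrary. By \eqref{neg}, for $-a_-/N<b<0$ we have
\be\label{diff}
\cL_b(h)-\av{\Phi(\cdot,y)h}_k=\sum_{\la:\ \max\la_j\ge k}\ \int_{\R^\ell}du\,W_\la(u)\,\Phi(u\circ\la,y)\,h(u\circ\la).
\ee
The left-hand side is holomorphic in $B$. The integrands on the right have their poles at $u_{jl}+ic=0$, where either $c=\beta(\la_j+\la_l)/2$, or $c=tb+ma_-+na_+$ with $|t|\le N$ and $(m,n)\ne(0,0)$. All of these $c$ satisfy $\re c>-Na_-$ on $B$, and $\re c>0$ if in addition $|b|<a_-/N$.

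By \eqref{large}, Lemma~\ref{cont} applies to each integral with $\theta=Na_-$. We obtain a nonzero polynomial $q(b)$, independent of $h$, such that $q$ times the right-hand side of \eqref{diff} extends holomorphically to $B$. Moreover, the extension vanishes at every $b$ for which all of the functions $u\mapsto h(u\circ\la)$ in \eqref{diff} vanish. Consequently, the left-hand side of \eqref{diff} is zero if $q(b)\ne0$ and $h$ vanishes on the $k$-strings belonging to that value of $b$.

Now let $h$ be as in the statement. For real $b$ near $b_0$ put $h_b(x)=h(b_0x/b)$. This function vanishes on the $k$-strings belonging to $b$, so that
\[
\cL_b(h_b)=\av{\Phi(\cdot,y)h_b}_k
\]
for all real $b\ne b_0$ close to $b_0$. As $b\to b_0$ we have $h_b\to h$ in $\cB_N(R)$. The left-hand side then converges to $\cL_{b_0}(h)$ by Prop.~\ref{regular}. On the right-hand side we may pass to the limit by dominated convergence.
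\end{proof}

\begin{proposition}
Identity \eqref{Par} holds for $b=-a_-/k$ and all $a_\pm>0$ with $(k-1)\beta<a_s$. In particular, Theorem~\ref{main} holds in case (II).
\end{proposition}

\begin{proof}
First assume \eqref{large}, and let $f=Pg$ with $g\in\cG$. By \eqref{fb}, the transform $\hat f$ formed with $\av{\cdot}_k$ is a holomorphic function of $b\in B$ with values in $\cB_N(2R)$.

For $-a_-/N<b<0$ we are in case (I). As $f$ vanishes on $k$-strings, $\hat f$ coincides with the unitary transform of $f$ from that case. The integral for the inverse transform converges absolutely and is continuous in $y\in\R^N$. By \eqref{neg} and \eqref{L} we therefore have
\be
\cL_b(\hat f)=f(y).
\ee
Both sides are holomorphic in $B$ by Prop.~\ref{regular}, so this equality also holds at $b_0$.

At $b_0$ the function $\hat f$ vanishes on $k$-strings, by Prop.~\ref{wheel}. Hence Prop.~\ref{drop} yields
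\be
\av{\Phi(\cdot,y)\hat f}_k=f(y),\qquad y\in\R^N .
\ee
Since $\hat f\in\cB_N(2R)$, the bound \eqref{bound} shows that this inversion formula extends to $y\in T_{a_-}$, and in particular to $y\in X$. We take $f=f^{(1)}$, multiply by $f^{(2)}(y)$ and integrate over $X$. The double integral converges absolutely, and by Fubini's theorem and \eqref{elem} we arrive at \eqref{Par}.

It remains to remove the assumption \eqref{large}. With $\alpha$ fixed, the positive $a_-$ for which $(a_-,-a_-/k)\in U_k$ form an interval $(0,a_*)$. Both sides of \eqref{Par} are holomorphic on $U_k$, hence real-analytic on this interval. They agree for small $a_-$, where \eqref{large} holds, and so they agree throughout. Now Prop.~\ref{reduce} completes the proof.
\end{proof}

\section{Outlook}

We close with two questions that are not answered here.

{\bf Other negative couplings:} For $(N-1)\beta<a_s$, Props.~\ref{positive} and~\ref{caseI} show that the continued inner product is indefinite at every non-admissible coupling. For larger $\beta$ we have treated only the values in case (II), and we do not claim that these exhaust the unitary cases. Theorem~\ref{hol} provides the eigenfunctions for all $b<0$, but in general the poles \eqref{vp} give rise to configurations more complicated than strings.

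{\bf Scattering of clusters:} One expects the asymptotics of $\Phi_N$ for spectral strings to be governed by fused products of the two-particle amplitudes in \cite{HR21}. Proving this would require a version of that asymptotic analysis for negative $b$.

\appendix

\section{The hyperbolic gamma function and a kernel bound}

The following properties of $G$ can be found in \cite{Rui97} and, for complex periods, in \cite[Appendix A]{Rui99}. For $\re a_\pm>0$ the function $G(z)$ is jointly meromorphic in $a_+,a_-,z$ and symmetric in the periods. It satisfies
\be\label{Gade}
\frac{G(z+ia_\de/2)}{G(z-ia_\de/2)}=2\cosh(\pi z/a_{-\de}),\qquad G(z)G(-z)=1 .
\ee
Each pair $(m,n)\in\N^2$ contributes a simple zero at $i(a+ma_-+na_+)$ and a simple pole at the opposite point, and there are no other zeros or poles. For positive periods we have $\overline{G(z)}=G(-\bar z)$. From \eqref{Gade} one gets $G(z+ia)G(-z+ia)=4s_+(z)s_-(z)$.

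As $\re z\to\pm\infty$, the function $G(z)\exp(\pm i\alpha z^2/4)$ tends to a nonzero limit, locally uniformly in the periods and in $\im z$. Since $\alpha$ is real, it follows that for large $|\re z|$ we have the two-sided estimate
\be\label{GG}
|G(z+ic)G(-z+ic)|\asymp\exp(\alpha\re c\,|\re z|).
\ee

For vectors $x,z$ whose lengths differ by one we put
\be\label{D}
D(x,z)=\sum_{j,l}|\re(x_j-z_l)|-2\rho(x)-2\rho(z).
\ee
In any tube, and away from the poles, \eqref{GG} then gives
\be\label{kb}
|\Theta(x)\Delta(z)K(x,z)|\le C\exp\big(\alpha\re b\,(\rho(z)-\rho(x))-\alpha d\,D(x,z)\big).
\ee
When the poles are cleared by linear factors, this bound holds throughout the tube up to a polynomial factor.

\begin{lemma}
Let $z^{(n)}\in\R^n$ for $n=0,\dots,N$, and put $D_n=D(z^{(n)},z^{(n-1)})$. Then $D_n\ge0$, and
\be\label{in1}
\|z^{(n-1)}\|\le\|z^{(n)}\|+D_n/2,
\ee
\be\label{in2}
\sum_{n=1}^N\big|\sigma(z^{(n)})-\sigma(z^{(n-1)})\big|\le\|z^{(N)}\|+\sum_{n=1}^ND_n .
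\ee
\end{lemma}

\begin{proof}
For $s>0$ let $p_n(s)$ be the number of coordinates of $z^{(n)}$ larger than $s$. For $s<0$ let it be the number of coordinates smaller than $s$. Put $q_n=p_n-p_{n-1}$. Writing each distance in \eqref{D} as the length of the interval between the two points, we obtain
\[
D_n=\int_\R q_n(q_n-1)\,ds .
\]
Furthermore,
\[
\|z^{(n)}\|-\|z^{(n-1)}\|=\int_\R q_n\,ds,\qquad \sigma(z^{(n)})-\sigma(z^{(n-1)})=\int_\R{\rm sgn}(s)\,q_n\,ds .
\]
Every integer $q$ satisfies $q(q-1)\ge0$, $-q\le q(q-1)/2$ and $|q|\le q+q(q-1)$. These three inequalities give the three assertions.
\end{proof}

\section{A continuation lemma}

The following lemma is a quantitative form of the principle that a contour integral becomes singular only when poles pinch the contour. A related statement for compact contours can be found in \cite[Section 10]{Rai10}.

Let $Z$ be a connected complex manifold and $Z_0\subset Z$ a nonempty open set. Write $v=(v',v'')$ with $v''\in\C^n$. Let $Q$ be a finite product of factors $v_{jl}+ic(\zeta)$, with $j=l$ allowed. We assume that each $c$ is bounded and holomorphic on $Z$, with $\re c>0$ on $Z_0$ and $\re c>-\theta$ on $Z$, where $\theta>0$.

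\begin{lemma}\label{cont}
Let $h$ be holomorphic on $Z\times T_R$, with $R>2^{n+1}\theta$. Assume that $|h|\le(1+\|v\|)^mE(\zeta,\re v)$, where $E$ decays exponentially in $v''$, locally uniformly in $(\zeta,v')$. Then there is a product $Q'$ of factors $v'_{jl}+ic'(\zeta)$, each $c'$ being a nonempty sum of the functions $c$, such that
\[
Q'(\zeta,v')\int_{\R^n}dv''\,\frac{h(\zeta,v)}{Q(\zeta,v)},\qquad \zeta\in Z_0,\quad v'\text{ real},
\]
extends holomorphically to $Z\times T_{R-2^{n+1}\theta}$. The extension is bounded by $C\int_{\R^n}dv''(1+\|v\|)^{m'}E$, and it vanishes at every $\zeta$ for which $h(\zeta,\cdot)\equiv0$. Here $Q'$, $C$ and $m'$ do not depend on $h$ and $E$.
\end{lemma}

\begin{proof}
We integrate over one variable $t$ at a time. The factors of $Q$ that depend on $t$ form two products,
\[
Q_+(t)=\prod(t-v_l+ic),\qquad Q_-(t)=\prod(v_j-t+i\tilde c).
\]
Up to sign, their resultant is $\Pi=\prod(v_{jl}+ic+i\tilde c)$, the product running over all pairs of factors. It can be written as $\Pi=B_+Q_++B_-Q_-$, with $B_\pm$ polynomial in the variables and the $c$'s. Hence
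\[
\Pi\int_\R dt\,\frac{h}{Q_+Q_-}=\int_\R dt\,\frac{B_+h}{Q_-}+\int_\R dt\,\frac{B_-h}{Q_+}.
\]

For $\zeta\in Z_0$ and real values of the other variables, the zeros of $Q_-$ lie in the upper half plane and those of $Q_+$ in the lower one. We can thus move the first contour down and the second one up, each by $R-\theta/2$. The zeros then stay at a distance of at least $\theta/2$ from the contours, for all $\zeta\in Z$ and all values of the other variables in $T_{R-2\theta}$. This yields holomorphy, the bound and the vanishing property after one integration.

The result is again of the form assumed in the lemma, with $\Pi$ in place of $Q_+Q_-$ and with $(R-2\theta,2\theta)$ in place of $(R,\theta)$. After $n$ steps the total loss in $R$ is less than $2^{n+1}\theta$.
\end{proof}

\section{The string expansion}

The following expansion is known, cf.~\cite{HO97,BCPS15,BBC16}. We include a short proof for symmetric functions in order to fix the normalization.

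\begin{lemma}\label{expand}
Let $c>\beta>0$, and let $\Gamma$ be given by \eqref{nest}. Let $h$ be symmetric, holomorphic and exponentially decaying on a tube $T_R$ with $R>(N-1)c/2$. Then
\begin{multline}
\frac1{N!}\int_\Gamma dx\,h(x)\prod_{j<l}\frac{x_{jl}}{x_{jl}-i\beta}\\
=\sum_\la\frac{(2\pi\beta)^{N-\ell}}{\ell!\,\la_1\cdots\la_\ell}\int_{\R^\ell}du\,h(u\circ\la)\prod_{j<l}\frac{u_{jl}^2+\beta^2(\la_j-\la_l)^2/4}{u_{jl}^2+\beta^2(\la_j+\la_l)^2/4},
\end{multline}
where $\la$ runs over all sequences of positive integers with sum $N$.
\end{lemma}

\begin{proof}
Put $x=i\beta z$ and view $h$ as a function of $z$. The contours become vertical lines $\re z_j=\xi_j$ with $\xi_j>\xi_{j+1}+1$. We orient them upward and use the measure $dz/2\pi i$, which corresponds to $dx/2\pi\beta$. Given $\la$ and $w\in\C^\ell$, put $t_j=w_j+\la_j-1$, let $w*\la$ list the points $w_j,w_j+1,\dots,t_j$ for all $j$, and let
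\[
D_\la(w)=\det\Big(\frac1{t_j+1-w_l}\Big)_{j,l}=\frac{\prod_{j<l}(t_l-t_j)(w_j-w_l)}{\prod_{j,l}(t_j+1-w_l)} .
\]
We claim that for symmetric $h$, holomorphic and decaying for $\xi_N\le\re z_j\le\xi_1$,
\be\label{claim}
\frac1{N!}\int h(z)\prod_{j<l}\frac{z_{jl}}{z_{jl}-1}=\sum_\la\frac1{\ell!}\int_{\re w_j=\xi_N}D_\la(w)\,h(w*\la).
\ee

This is trivial for $N=1$. For the inductive step we apply it to the variables $z_2,\dots,z_N$. For a sequence $\nu$ with sum $N-1$, the factors containing $z_1$ telescope to $\prod_l(z_1-w_l)/(z_1-w_l-\nu_l)$. We now move the $z_1$-contour to $\re z_1=\xi_N$. The residue at $z_1=w_j+\nu_j$ lengthens the $j$th string by one. The remaining integral adds a string of length one, which we distribute evenly over the $\ell$ possible positions $j$.

In both cases, the product formula for $D_\la$ shows that the contribution to the resulting sequence $\la$ has the integrand
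\[
\frac1{\ell!}\,D_\la(w)\,h(w*\la)\,\frac{\prod_l(t_j+1-w_l)}{\prod_{l\ne j}(t_j-t_l)} .
\]
The last factor is the residue of $\prod_l(z+1-w_l)/(z-t_l)$ at $z=t_j$. These residues add up to $\sum_l(t_l+1-w_l)=N$, which proves \eqref{claim}.

Finally, we move the $w_j$-contours simultaneously to $\re w_j=(1-\la_j)/2$. During this shift $\re(t_j+1-w_l)$ goes from $\la_j$ to $(\la_j+\la_l)/2$, so no poles are met. Setting $w_j=u_j/i\beta+(1-\la_j)/2$ in the product formula for $D_\la$, we obtain the lemma.
\end{proof}

\end{document}
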